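\documentclass[11pt]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\CT}{\operatorname{C.T.}}

\begin{document}

\title[Vertex operator products and q-Dyson non-vanishing]
{Macdonald functions in vertex operator products and the converse of
q-Dyson orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai realized the Macdonald functions of almost rectangular shapes as
products of modes of a vertex operator, by means of an orthogonality
relation for the q-Dyson Laurent polynomial. We find which Macdonald
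functions occur in an arbitrary product of these modes, and which
products are needed for a Macdonald function of arbitrary shape. We also
prove the converse of the orthogonality relation, proposed by Zhou: each
constant term that the relation does not force to vanish is nonzero for
all parameters outside finitely many hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}
The Macdonald functions $Q_\la(q,t)$ \cite{M} interpolate between the
Schur, Hall--Littlewood and Jack functions. Every Hall--Littlewood
function is obtained by applying a product of modes of one vertex
operator to the vacuum \cite{J}. For $t=q^\beta$, with $\beta$ a positive
integer, Cai \cite{C} found a vertex operator $X(z)=\sum_kX_{-k}z^k$ that
does the same for Macdonald functions of almost rectangular shapes,
extending work of Cai and Jing on Jack functions \cite{CJ1}. His proof
rests on an orthogonality relation for the q-Dyson Laurent polynomial.
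We bring both the realization and the relation to a sharp form.

First, we treat all products of the modes. For $v\in\Z^n$ let $v^+$ be its
decreasing rearrangement, and let $\Phi_v$ be the symmetric function
$X_{-v_n}\dotsm X_{-v_1}.1$, normalized as in Lemma \ref{L:X}. The main
theorem of \cite{C} says that $\Phi_\rho$ is an explicit multiple of
$Q_\rho(q,q^\beta)$ when $\rho=((k+1)^r,k^{n-r})$. In Theorem \ref{T:main}
we consider, for arbitrary $v\in\Z^n$ and an arbitrary partition $\la$ with
at most $n$ parts, the expansions
\begin{equation}\label{E:intro}
\Phi_v=\sum_{\mu\le v^+}a_{v\mu}\,Q_\mu(q,q^\beta),\qquad
Q_\la(q,q^\beta)=\sum_{\mu\le\la}b_{\la\mu}\,\Phi_\mu ,
\end{equation}
where $\mu$ runs over partitions with at most $n$ parts and $\le$ is the
dominance ordering. We prove that \emph{every} $b_{\la\mu}$ is nonzero for
every $\beta$, and that \emph{every} $a_{v\mu}$ is nonzero for all but
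finitely many $\beta$. Moreover, for each $\beta$ and each composition
$v$, the product $\Phi_v$ is a multiple of one Macdonald function if and
only if the entries of $v$ differ by at most one.

That expansions of the form (\ref{E:intro}) exist follows quickly from
Macdonald's second scalar product, which also underlies the integral
formula of Awata, Odake and Shiraishi \cite{AOS}. Our contribution is to
decide which terms are present. Formulae of other kinds for general shapes
are given in \cite{AOS,LS,BHMPS} and \cite[Section 6]{C}, and a
hyperdeterminant form of the rectangular case is in \cite{CJ2}.

Second, we prove the converse of the orthogonality relation. Here the
parameters are unequal, so Macdonald's theory is not available. For a
sequence $\bb=(\beta_1,\dotsc,\beta_n)$ of positive integers put
\begin{equation}\label{E:F}
F_{\bb}(z)=\prod_{1\le i<j\le n}\Big(\frac{z_i}{z_j};q\Big)_{\beta_i}
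\Big(\frac{qz_j}{z_i};q\Big)_{\beta_j},
\end{equation}
and let $Z_{\bb}$ be the alphabet $\{q^bz_i:1\le i\le n,\ 0\le b<\beta_i\}$.
With $h_\la$ the complete symmetric function and $|\la|=|v|$, define
\begin{equation}\label{E:D}
D_{v,\la}(\bb)=\CT\, z^{-v}h_\la(Z_{\bb})F_{\bb}(z).
\end{equation}
Kadell \cite{K} conjectured the value of (\ref{E:D}) for one-row $\la$.
K\'arolyi, Lascoux and Warnaar \cite{KLW} proved his conjecture, and
evaluated $D_{v,v^+}$ for compositions with distinct parts. Cai \cite{C}
showed that $D_{v,\la}=0$ unless $\la\le v^+$. Zhou \cite{Z1,Z2} obtained
a recursion for $D_{v,v^+}$ for all compositions, and Huang, Jiang and Zhou
\cite{HJZ} recently extended the vanishing theorem and the recursion to a
two-part q-Dyson product. In \cite[Section 1]{Z1} Zhou proposed that the
converse of Cai's theorem holds, and checked it by computer for two
variables and $|v|\le23$. We prove, for all $n$ and all $v\in\Z^n$, that
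\begin{equation}\label{E:converse}
\la\le v^+\iff
\begin{array}{l}
D_{v,\la}(\bb)\ne0\text{ for all $\bb$ outside}\\
\text{a finite union of affine hyperplanes.}
\end{array}
\end{equation}
The same holds with the Schur function $s_\la$ in place of $h_\la$
(Theorem \ref{T:converse} and Corollary \ref{C:converse}).

The proof continues $D_{v,\la}(\bb)$ to negative parameters. The idea comes
from Gessel and Xin \cite{GX}, who make one parameter negative in order to
find zeros; see also \cite{Z1}. We make all the parameters non-positive,
one after another, and choose them to be minus the successive differences
of the positive parts of $v^+$. At that point all cancellation disappears,
and the constant term becomes a weighted count of integer flows.

Third, we ask whether the hyperplanes in (\ref{E:converse}) can be removed;
Zhou's remark does not specify a range for $\bb$. In general they cannot,
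because $v$ may have negative entries (Remark \ref{R:sharp}). We remove
them when $v$ is a partition or a reversed partition, which includes all
compositions with two parts (Theorem \ref{T:monotone}). For non-monotone
compositions with three or more parts we have not been able to decide
whether exceptional $\bb$ exist.

Section 2 collects what we need about Macdonald and Jack functions, and
Section 3 recalls the vertex operator. The constant terms are studied in
Section 4 and the expansions (\ref{E:intro}) in Section 5. These last two
sections are independent of each other.

\section{Partitions, Macdonald functions and Jack functions}
We use the notation of \cite{M}. Thus $m_\la,e_\la,h_\la,s_\la,p_\la$ are
the usual bases of the ring $\Lambda$ of symmetric functions, $\omega$ is
the involution with $\omega e_\la=h_\la$, and $\la'$ is the conjugate of
$\la$. The coefficient of $z^v$ in $G$ is written $[z^v]G$.

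For finite integer sequences $u,v$ with equal sums $|u|=|v|$, we write
$u\le v$ if $u_1+\dotsb+u_r\le v_1+\dotsb+v_r$ for all $r$, zeros being
appended to both. Let $\Pn$ be the set of weakly decreasing elements of
$\Z^n$. It contains the partitions with at most $n$ parts. If $\la>\mu$ in
$\Pn$, one can pass from $\la$ to $\mu$ inside $\Pn$ by \emph{elementary
steps}, each of which moves one unit from an entry to a later entry
\cite[I (1.16)]{M}. The two entries must differ by at least $2$ before the
step. It follows that
\begin{equation}\label{E:minimal}
\la\text{ is minimal in }\Pn\iff\la_1-\la_n\le1 .
\end{equation}

It is convenient to index the forgotten symmetric functions by conjugate
partitions: $\varphi_\mu=\omega m_{\mu'}$. Applying $\omega$ to the monomial
expansions of $e_\la$ and $s_{\la'}$ \cite[I.6]{M} shows that $h_\la$ and
$s_\la$ both have the form
\begin{equation}\label{E:forgotten}
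\varphi_\la+\sum_{\mu>\la}c_\mu\varphi_\mu,\qquad c_\mu\in\Z_{\ge0}.
\end{equation}

Put $[m]_q=(1-q^m)/(1-q)$, $[m]_1=m$, and $[m]_q!=[1]_q\dotsm[m]_q$. As
usual $(y;q)_m=(1-y)\dotsm(1-q^{m-1}y)$ for $m\ge0$, and
$(y;q)_m=1/(q^my;q)_{-m}$ for $m<0$. For all integers $l,m$ one has
\begin{gather}
(y;q)_l(q^ly;q)_m=(y;q)_{l+m},\qquad
(y;q)_m=(-y)^mq^{m(m-1)/2}(q^{1-m}/y;q)_m,\label{E:poch}\\
(y;q)_m=\exp\Big(-\sum_{k\ge1}[m]_{q^k}\frac{y^k}{k}\Big).\label{E:exp}
\end{gather}

Now let $t=q^\beta$ with $\beta$ a positive integer. The one-row Macdonald
functions $Q_k$ are given by
\[
\Pi_\beta(z)=\sum_{k\ge0}Q_k(q,t)z^k
=\exp\Big(\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{p_kz^k}{k}\Big).
\]
Let $P_\mu=P_\mu(z_1,\dotsc,z_n;q,t)$ be the monic Macdonald polynomial. We
extend $P_\mu$ and $m_\mu$ to all $\mu\in\Pn$ by the rule that adding $1$
to each entry of $\mu$ multiplies them by $z_1\dotsm z_n$. For symmetric
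Laurent polynomials set
\[
\langle f,g\rangle'=\frac1{n!}\CT f(z)g(z^{-1})W(z),\qquad
W(z)=\prod_{i\ne j}\Big(\frac{z_i}{z_j};q\Big)_\beta .
\]

\begin{lemma}\cite[VI.4, VI.9, VI.10]{M}\label{L:Mac}
\textnormal{(1)} $P_\la$ is $m_\la$ plus a combination of the $m_\mu$ with
$\mu<\la$. The coefficients are regular at $q=1$, where $P_\la$ becomes the
monic Jack polynomial $P_\la^{(1/\beta)}$.

\textnormal{(2)} $\Pi_\beta(z_1)\dotsm\Pi_\beta(z_n)=\sum_\mu P_\mu(z)\,Q_\mu(q,t)$,
summed over the partitions with at most $n$ parts.

\textnormal{(3)} $\langle P_\la,P_\mu\rangle'=\delta_{\la\mu}N_\mu$, where
\begin{equation}\label{E:norm}
N_\mu=\prod_{1\le i<j\le n}\prod_{r=1}^{\beta-1}
\frac{1-q^{\mu_i-\mu_j+r}t^{j-i}}{1-q^{\mu_i-\mu_j-r}t^{j-i}}\ne0 .
\end{equation}
\end{lemma}

The first part of the next lemma is classical \cite{S}. The second part
comes from running the same argument on left eigenvectors.

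\begin{lemma}\label{L:Jack}
Let $\la>\mu$ in $\Pn$.

\textnormal{(1)} The coefficient of $m_\mu$ in $P_\la^{(1/\beta)}$ is positive
for every $\beta>0$.

\textnormal{(2)} The coefficient of $P_\mu^{(1/\beta)}$ in $m_\la$ is nonzero
for all but finitely many $\beta>0$.
\end{lemma}
\begin{proof}
The Jack polynomials are eigenfunctions \cite{S} of
\[
L=\sum_i(z_i\partial_i)^2+\beta\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}
(z_i\partial_i-z_j\partial_j).
\]
For $a>b$, the $(i,j)$ term of the second sum sends $z_i^az_j^b+z_i^bz_j^a$
to
\[
(a-b)\Big(z_i^az_j^b+z_i^bz_j^a+2\sum_{0<r<a-b}z_i^{a-r}z_j^{b+r}\Big).
\]
Therefore
\[
Lm_\la=\kappa_\la m_\la+\beta\sum_{\nu<\la}V_{\la\nu}m_\nu,\qquad
\kappa_\la=\sum_i\la_i^2+\beta\sum_{i<j}(\la_i-\la_j),
\]
where the $V_{\la\nu}\ge0$ do not depend on $\beta$, and $V_{\la\nu}>0$ if
$\nu$ is one elementary step below $\la$. Both sums in $\kappa_\la$ decrease
strictly under an elementary step. So for $\la>\nu$ we have
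$\kappa_\la>\kappa_\nu$ when $\beta>0$, and also when $\beta$ is near $0$.

Solving the triangular systems for the right and left eigenvectors of $L$,
we find that the two coefficients in question are respectively
\[
\sum\prod_{i=1}^k\frac{\beta V_{\la^{i-1}\la^i}}{\kappa_\la-\kappa_{\la^i}}
\qquad\text{and}\qquad
\sum\prod_{i=1}^k\frac{\beta V_{\la^{i-1}\la^i}}{\kappa_\mu-\kappa_{\la^{i-1}}},
\]
with both sums over all chains $\la=\la^0>\la^1>\dotsb>\la^k=\mu$. A chain
of elementary steps gives a nonzero term. In the first sum all terms are
non-negative for $\beta>0$, which proves (1). In the second sum all terms
are non-negative for negative $\beta$ near $0$. This sum is thus a nonzero
rational function of $\beta$, which proves (2).
\end{proof}

\section{The vertex operator}
Let $t=q^\beta$. Cai's operator acts on the span of the vectors
$f\otimes e^{m\eta}$, with $f\in\Lambda\otimes\Q(q)$ and $m\in\frac12\Z$, by
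\[
X(z)=\sum_kX_{-k}z^k=\Pi_\beta(z)\,M(z)
\exp\Big(-\sum_{k\ge1}(1+t^{-k})z^{-k}\frac{\partial}{\partial p_k}\Big),
\]
where $M(z).f\otimes e^{m\eta}=z^{(2m+1)\beta}f\otimes e^{(m+1)\eta}$.

For $v\in\Z^n$ and $\bb\in\Z_{>0}^n$ define the symmetric function
\begin{equation}\label{E:Phi}
\Phi_v(\bb)=[z^v]\,F_{\bb}(z)\,\Pi_{\beta_1}(z_1)\dotsm\Pi_{\beta_n}(z_n),
\end{equation}
and write $\Phi_v$ for $\Phi_v(\beta,\dotsc,\beta)$. In the language of
\cite{C}, this is the result of applying $F_{\bb}$, as a lowering operator,
to a product of one-row Macdonald functions. The following formula is the
computation in the proof of \cite[Lemma 3.3]{C}, and we keep the order of
the modes used in that computation.

\begin{lemma}\cite{C}\label{L:X}
For $v\in\Z^n$,
\[
X_{-v_n}\dotsm X_{-v_1}.1\otimes e^{-n\eta/2}
=\big((-1)^\beta q^{-\beta(\beta+1)/2}\big)^{n(n-1)/2}\,
\Phi_v\otimes e^{n\eta/2}.
\]
\end{lemma}
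\begin{proof}
In $X(z_n)\dotsm X(z_1)$ move the derivatives to the right. By
(\ref{E:exp}) and (\ref{E:poch}), each pair $i<j$ produces the factor
\[
\Big(\frac{q^{-\beta}z_i}{z_j};q\Big)_{2\beta}
=\Big(-\frac{z_i}{z_j}\Big)^\beta q^{-\beta(\beta+1)/2}
\Big(\frac{z_i}{z_j};q\Big)_\beta\Big(\frac{qz_j}{z_i};q\Big)_\beta .
\]
The operators $M(z_i)$ contribute $\prod_iz_i^{(2i-n-1)\beta}$, which
cancels $\prod_{i<j}(z_i/z_j)^\beta$. Now take the coefficient of $z^v$.
\end{proof}

For $f\in\Lambda\otimes\Q$ homogeneous of degree $|v|$, extend (\ref{E:D}) by
\[
D_{v,f}(\bb)=[z^v]\,f(Z_{\bb})F_{\bb}(z)\in\Q[q].
\]
If $y_1,y_2,\dotsc$ are the variables of $\Lambda$, then
$\prod_i\Pi_{\beta_i}(z_i)=\prod_j\prod_{x\in Z_{\bb}}(1-xy_j)^{-1}$. The
Cauchy identity \cite[I.4]{M} therefore gives
\begin{equation}\label{E:bases}
\Phi_v(\bb)=\sum_\la D_{v,h_\la}(\bb)\,m_\la
=\sum_\la D_{v,s_\la}(\bb)\,s_\la
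=\sum_\la D_{v,\varphi_\la}(\bb)\,e_{\la'} .
\end{equation}

\section{A q-Dyson non-vanishing relation}
Throughout this section $v\in\Z^n$ has $|v|\ge0$, and all partitions and
symmetric functions have degree $|v|$. We start from Cai's relation.

\begin{theorem}\cite[Theorem 4.7]{C}\label{T:Cai}
If $\la\not\le v^+$, then $D_{v,\la}(\bb)=0$ for all $\bb\in\Z_{>0}^n$.
\end{theorem}

\subsection{Negative parameters}
In this subsection $q$ is a fixed positive real number; $q=1$ is allowed.
Choose a permutation $\sigma$ such that the numbers $u_i=v_{\sigma(i)}$ are
weakly decreasing, and put $x_i=z_{\sigma(i)}$ and $b_i=\beta_{\sigma(i)}$.
For $i\ne j$ let $\epsilon_{ij}$ be $0$ if $\sigma(i)<\sigma(j)$ and $1$
otherwise. Then $F_{\bb}=\prod_{i<j}\delta_{ij}$, where
\[
\delta_{ij}=\delta_{ji}=\Big(q^{\epsilon_{ij}}\frac{x_i}{x_j};q\Big)_{b_i}
\Big(q^{\epsilon_{ji}}\frac{x_j}{x_i};q\Big)_{b_j}.
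\]
This rational function is defined for every $b\in\Z^n$. By (\ref{E:poch}),
for all $i\ne j$,
\begin{equation}\label{E:delta}
\delta_{ij}=\Big(-\frac{x_j}{x_i}\Big)^{b_j}
q^{b_j(b_j+1)/2-\epsilon_{ij}b_j}
\Big(q^{\epsilon_{ij}-b_j}\frac{x_i}{x_j};q\Big)_{b_i+b_j}.
\end{equation}
In particular $\delta_{ij}$ is a Laurent polynomial if $b_i+b_j\ge0$.

For $b\in\Z^n$ let $f[b]$ be the polynomial in $x$ obtained from $f$ by the
substitution $p_k\mapsto\sum_i[b_i]_{q^k}x_i^k$. Define
\[
E_f(b)=[x^u]\,f[b]\prod_{i<j}\delta_{ij},
\]
where for $i<j$ the last factor of (\ref{E:delta}) is expanded as a power
series in $x_i/x_j$. This coefficient is a finite sum, since a monomial can
be written as a product of ratios $x_i/x_j$ with $i<j$ in only finitely many
ways. If all $b_i$ are positive, then $E_f(b)=D_{v,f}(\bb)$.

\begin{lemma}\label{L:continue}
If $E_f$ vanishes on $\Z_{>0}^n$, then it vanishes on $\Z^n$.
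\end{lemma}
\begin{proof}
For $0\le k\le n$ let
\[
U_k=\{b\in\Z^n: b_i\ge1\text{ and }b_i+b_j\ge0
\text{ for all $i\le k$ and all }j\}.
\]
Thus $U_n=\Z_{>0}^n$ and $U_0=\Z^n$. We assume that $E_f$ vanishes on $U_k$
and show that it vanishes on $U_{k-1}$.

Let $b\in U_{k-1}$, and let $b(m)$ be obtained from $b$ by replacing $b_k$
with an integer $m\ge b_k$. We claim that $E_f(b(m))$ is a polynomial in
$[m]_q$. For $j>k$, the prescribed expansion of $\delta_{kj}$ is
\begin{equation}\label{E:deltak}
\Big(-\frac{x_j}{x_k}\Big)^{b_j}q^{b_j(b_j+1)/2-\epsilon_{kj}b_j}
\Big(q^{\epsilon_{kj}-b_j}\frac{x_k}{x_j};q\Big)_{m+b_j},
\end{equation}
with the last factor a power series in $x_k/x_j$. For $j<k$ we have
$m+b_j\ge0$. Then $\delta_{kj}$ is a Laurent polynomial, so it too is given
by (\ref{E:deltak}).

Only the last factor of (\ref{E:deltak}) depends on $m$. By (\ref{E:exp})
its coefficients are polynomials in $[m]_q$, because $[m+c]_{q^l}$ is a
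polynomial in $[m]_q$ for fixed $c$ and $l$. The same is true of the
coefficients of $f[b(m)]$. Hence the coefficient of $x_k^{u_k}$ in
$f[b(m)]\prod_{j\ne k}\delta_{kj}$ is a finite sum of Laurent monomials in
the other variables, independent of $m$, multiplied by polynomials in
$[m]_q$. The remaining factors $\delta_{ij}$ involve neither $x_k$ nor $m$.
The claim follows.

For all large $m$ we have $b(m)\in U_k$, and the numbers $[m]_q$ are
distinct because $q>0$. So the polynomial is zero. Taking $m=b_k$ gives
$E_f(b)=0$.
\end{proof}

We now choose the point at which to evaluate. Put
\[
\nu_i=\max(u_i,0),\qquad d_i=\nu_i-\nu_{i+1}\qquad(1\le i\le n),
\]
with $\nu_i=0$ for $i>n$. Then $\nu$ is a partition and $d_i\ge0$.

\begin{lemma}\label{L:positive}
Let $\theta=(-1)^{|v|+\sum_j(j-1)d_j}$. Then $\theta E_{\varphi_\mu}(-d)\ge0$
for every partition $\mu$, and the inequality is strict if $\mu\le v^+$.
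\end{lemma}
\begin{proof}
Let $G$ be the alphabet $\{q^{-l}x_i:1\le i\le n,\ 1\le l\le d_i\}$. At
$b=-d$ our substitution is $p_k\mapsto-p_k(G)$, so
$\varphi_\mu[-d]=(-1)^{|v|}m_{\mu'}(G)$. Using (\ref{E:delta}) and
$\sum_{j>i}d_j=\nu_{i+1}$, we see that $\theta E_{\varphi_\mu}(-d)$ is a power
of $q$ times
\begin{equation}\label{E:positive}
[x^u]\;m_{\mu'}(G)\prod_{i=1}^nx_i^{\nu_{i+1}-(i-1)d_i}
\prod_{i<j}\frac1{(q^{\epsilon_{ij}-d_i}x_i/x_j;q)_{d_i+d_j}} .
\end{equation}
All factors have non-negative coefficients, which proves the first
statement. Note that the $(i,j)$ factor contains every non-negative power of
$x_i/x_j$ if $d_i+d_j>0$.

Assume $\mu\le v^+$. It is enough to exhibit one contribution to
(\ref{E:positive}). If $\nu_1=0$, then $v=0$ and (\ref{E:positive}) equals
$1$. Otherwise let $m\ge1$ be the length of $\nu$. The alphabet $G$ has
$\nu_1$ letters. Number them $g_1,\dotsc,g_{\nu_1}$ so that $g_c$ is a
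multiple of $x_i$ when $\nu_{i+1}<c\le\nu_i$, that is, when $\nu'_c=i$. Since
$\mu_1\le\nu_1$, the monomial $\prod_cg_c^{\mu'_c}$ occurs in $m_{\mu'}(G)$.
Its degree in $x_i$ is
\[
K_i=\sum_{\nu_{i+1}<c\le\nu_i}\mu'_c .
\]
We must complete it by a monomial $\prod_{i<j}(x_i/x_j)^{r_{ij}}$ from the
last product. So we need integers $r_{ij}\ge0$, with $r_{ij}=0$ unless
$d_i+d_j>0$, such that for every $i$
\begin{equation}\label{E:flow}
\sum_{j>i}r_{ij}-\sum_{j<i}r_{ji}=w_i,\qquad
w_i=(u_i-\nu_i)+id_i-K_i .
\end{equation}

If $i>m$, then $w_i=u_i\le0$. If $i\le m$ and $d_i=0$, then $w_i=0$. For
$p\le m$ the partial sums are
\[
T_p=w_1+\dotsb+w_p=\sum_{c>\nu_{p+1}}(\nu'_c-\mu'_c).
\]
These are non-negative. Indeed, let $y=\nu_{p+1}$, and let $r$ be the number
of parts of $\mu$ exceeding $y$. From $\mu\le v^+$ we get
$\mu_1+\dotsb+\mu_r\le\nu_1+\dotsb+\nu_r$, so
\[
\sum_{c>y}\mu'_c=\sum_{j\le r}(\mu_j-y)\le\sum_{j\le r}(\nu_j-y)
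\le\sum_{c>y}\nu'_c .
\]
Also $T_m=|\nu|-|v|=-\sum_{j>m}u_j$.

Let $i_1<\dotsb<i_k=m$ be the indices with $d_i>0$, and set
\[
r_{i_ai_{a+1}}=T_{i_a}\quad(1\le a<k),\qquad r_{mj}=-u_j\quad(j>m),
\]
with all other $r_{ij}$ equal to $0$. These numbers are non-negative, each
nonzero $r_{ij}$ has $d_i>0$, and (\ref{E:flow}) holds.
\end{proof}

\subsection{The converse of the orthogonality relation}
From now on $q$ is an indeterminate, unless a value is specified. Put
\[
C(\bb)=\frac{(q;q)_{|\bb|}}{(q;q)_{\beta_1}\dotsm(q;q)_{\beta_n}} .
\]
Ekhad and Zeilberger \cite{EZ} showed that each coefficient of $F_{\bb}$ is
$C(\bb)$ times a rational function of $q$ and the $q^{\beta_i}$. We need the
denominator to be nonzero for every $\bb$, so we give a proof based on Cai's
splitting formula. Let $\mathcal R_n$ be the ring generated over
$\Q(q)[t_1^{\pm1},\dotsc,t_n^{\pm1}]$ by the inverses of the elements
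$1-q^k\prod_{j\in J}t_j$, where $k\ge0$ and $J$ is nonempty. The substitution
$t_i=q^{\beta_i}$ is defined on $\mathcal R_n$ for all $\bb\in\Z_{>0}^n$.

\begin{lemma}\label{L:rational}
There is an $R_{v,f}\in\mathcal R_n$ such that
$D_{v,f}(\bb)=C(\bb)R_{v,f}(q,q^{\beta_1},\dotsc,q^{\beta_n})$ for all
$\bb\in\Z_{>0}^n$.
\end{lemma}
\begin{proof}
The coefficients of $f(Z_{\bb})$ are polynomials in the $t_i=q^{\beta_i}$ over
$\Q(q)$. So it suffices to treat a single coefficient of $F_{\bb}$. We use
induction on $n$, the case $n=1$ being trivial. Let $\bb^{(a)}$ and $z^{(a)}$
be obtained by deleting the $a$th entry. The splitting formula
\cite[Proposition 4.2]{C}, at $w_1^{-1}=0$, reads
\[
F_{\bb}(z)=\sum_{a=1}^n\sum_{b=0}^{\beta_a-1}
\frac{q^{b(|\bb|-\beta_a)+\beta_{a+1}+\dotsb+\beta_n}}
{(q^{-b};q)_b(q;q)_{\beta_a-b-1}}\,G_{a,b}\,F_{\bb^{(a)}}(z^{(a)}),
\]
where
\begin{multline*}
G_{a,b}=\prod_{i<a}\Big(q^{1-\beta_i}\frac{z_a}{z_i};q\Big)_b
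\Big(q^{b+1}\frac{z_a}{z_i};q\Big)_{\beta_a-b}\\
\times\prod_{j>a}\Big(q^{-\beta_j}\frac{z_a}{z_j};q\Big)_{b+1}
\Big(q^{b+1}\frac{z_a}{z_j};q\Big)_{\beta_a-b-1}.
\end{multline*}
By (\ref{E:exp}), the coefficient of a given power of $z_a$ in $G_{a,b}$ is a
finite sum of terms $c\,q^{bl}(z^{(a)})^w$ with $l\ge0$ and
$c\in\Q(q)[t_1^{\pm1},\dotsc,t_n^{\pm1}]$, where the triples $(c,l,w)$ depend
on neither $\bb$ nor $b$. The sum over $b$ is evaluated by
\cite[Lemma 4.1]{C}:
\begin{align*}
\sum_{b=0}^{\beta_a-1}
\frac{q^{b(|\bb|-\beta_a+l)}}{(q^{-b};q)_b(q;q)_{\beta_a-b-1}}
&=\frac{(q^{\beta_a};q)_{|\bb|-\beta_a+l}}{(q;q)_{|\bb|-\beta_a+l}}\\
&=\frac{C(\bb)}{C(\bb^{(a)})}\cdot\frac{1-q^{\beta_a}}{1-q^{|\bb|}}\cdot
\frac{(q^{|\bb|};q)_l}{(q^{|\bb|-\beta_a+1};q)_l}.
\end{align*}
The last two fractions come from $\mathcal R_n$. Applying the induction
hypothesis to $F_{\bb^{(a)}}$ completes the proof.
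\end{proof}

\begin{theorem}\label{T:converse}
Let $v\in\Z^n$, and let $f=\sum_{|\mu|=|v|}c_\mu\varphi_\mu$ with rational
$c_\mu\ge0$. The following are equivalent.
\begin{enumerate}
\item $c_\mu>0$ for some $\mu\le v^+$.
\item For every real $q>0$ there is a $\bb\in\Z_{>0}^n$ such that
$D_{v,f}(\bb)$ is nonzero at this value of $q$.
\item The polynomial $D_{v,f}(\bb)$ is nonzero for some $\bb\in\Z_{>0}^n$.
\item The polynomial $D_{v,f}(\bb)$ is nonzero for all $\bb\in\Z_{>0}^n$
outside a finite union of affine hyperplanes.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and fix $q>0$. Lemma \ref{L:positive} gives $\theta E_f(-d)>0$,
so (2) follows from Lemma \ref{L:continue}. Clearly (2) implies (3).

Assume (3). Then $R_{v,f}\ne0$. Clearing its denominator, we obtain a nonzero
polynomial $\sum c_{k,m}q^kt_1^{m_1}\dotsm t_n^{m_n}$ which vanishes at
$t_i=q^{\beta_i}$ whenever $D_{v,f}(\bb)=0$. Such vanishing forces two of its
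monomials to become equal, that is, $k+m\cdot\bb=k'+m'\cdot\bb$ for two
distinct exponents $(k,m)$ and $(k',m')$. Necessarily $m\ne m'$, so this is
the equation of a hyperplane, and there are finitely many choices. This
proves (4).

Finally suppose that (1) fails. By (\ref{E:forgotten}), each $\varphi_\mu$ is
a linear combination of the $h_\la$ with $\la\ge\mu$. If $\mu\not\le v^+$,
then all these $\la$ satisfy $\la\not\le v^+$. Hence $D_{v,f}(\bb)=0$ for
every $\bb$, by Theorem \ref{T:Cai}. Since finitely many hyperplanes do not
cover $\Z_{>0}^n$, (4) fails.
\end{proof}

For $f=h_\la$, $s_\la$ or $\varphi_\la$, condition (1) says that
$\la\le v^+$, by (\ref{E:forgotten}). Combining this with (\ref{E:bases}), we
obtain (\ref{E:converse}) and a little more.

\begin{corollary}\label{C:converse}
Let $v\in\Z^n$. For all $\bb\in\Z_{>0}^n$ outside a finite union of affine
hyperplanes depending only on $v$, the following holds for every partition
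$\la$ of $|v|$: $D_{v,\la}(\bb)\ne0$ if and only if $\la\le v^+$. Each of
$m_\la$, $s_\la$ and $e_{\la'}$ then occurs in the corresponding expansion of
$\Phi_v(\bb)$ if and only if $\la\le v^+$.
\end{corollary}

For monotone compositions there are no exceptional parameters in the
monomial expansion.

\begin{theorem}\label{T:monotone}
Let $v\in\Z_{\ge0}^n$ be weakly decreasing or weakly increasing. For every
$\bb\in\Z_{>0}^n$, one has $D_{v,\la}(\bb)\ne0$ if and only if $\la\le v^+$.
\end{theorem}
\begin{proof}
By Theorem \ref{T:Cai} we may assume $\la\le v^+$. Suppose first that $v$ is
increasing. At $q=0$ the polynomial $D_{v,\la}(\bb)$ takes the value
\[
[z^v]\,h_\la(z)\prod_{i<j}\Big(1-\frac{z_i}{z_j}\Big)
=[z_1^{v_1}z_2^{v_2+1}\dotsm z_n^{v_n+n-1}]\,h_\la(z)\prod_{i<j}(z_j-z_i).
\]
This is the coefficient of $s_{v^+}$ in $h_\la$, namely the Kostka number
$K_{v^+\la}$, which is positive because $\la\le v^+$.

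For decreasing $v$, replace $q$ by $q^{-1}$ and put $z_i=q^{\beta_i-1}y_i$.
The alphabet $Z_{\bb}$ becomes $\{q^by_i:0\le b<\beta_i\}$. By (\ref{E:poch}),
the $(i,j)$ factor of $F_{\bb}$ becomes, up to a power of $q$,
\[
\Big(-\frac{y_j}{y_i}\Big)^{\beta_j}
\Big(q^{1-\beta_j}\frac{y_i}{y_j};q\Big)_{\beta_i+\beta_j},
\]
and this is a power of $q$ times $(y_j/y_i;q)_{\beta_j}(qy_i/y_j;q)_{\beta_i}$.
Thus, up to a power of $q$, replacing $q$ by $q^{-1}$ in $D_{v,\la}(\bb)$ has
the effect of reversing $v$ and $\bb$. The first case now applies.
\end{proof}

\begin{remark}\label{R:sharp}
Exceptional hyperplanes do occur in Corollary \ref{C:converse}. Let
$v=(k+m,-m)$ with $k\ge0$ and $m\ge2$. Every partition $\la$ of $k$ satisfies
$\la\le v^+$. But all exponents of $z_2$ in $F_{\bb}$ are at least $-\beta_1$,
so $D_{v,\la}(\bb)=0$ on each of the lines $\beta_1=1,\dotsc,m-1$. The
converse of Theorem \ref{T:Cai} is therefore false if it is demanded for each
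individual $\bb$ and all $v\in\Z^n$. We know no exceptional $\bb$ for
$D_{v,\la}$ when $v$ is a composition. For non-monotone compositions with
$n\ge3$, however, our argument does not exclude them, even when all the
$\beta_i$ are equal.
\end{remark}

\section{Macdonald functions of general shapes}
We return to equal parameters and put $t=q^\beta$. For $v\in\Z^n$ define
\[
S_v=\sum_{w\in\mathfrak S_n}w\Big(z^v\prod_{i<j}\frac{z_j-tz_i}{z_j-z_i}\Big).
\]
This is the Hall--Littlewood symmetrization \cite[III.1]{M} of the reverse of
$v$. It is a symmetric Laurent polynomial with coefficients in $\Z[t]$. Let
$m_k(v)$ be the multiplicity of $k$ in $v$, and set
\[
\tau_v(t)=t^{\#\{i<j\,:\,v_i>v_j\}}\prod_{k\in\Z}[m_k(v)]_t! .
\]

\begin{lemma}\label{L:S}
\textnormal{(1)} $S_v$ is $\tau_v(t)m_{v^+}$ plus a combination of the $m_\mu$
with $\mu<v^+$. At $t=1$ it equals $\tau_v(1)m_{v^+}$.

\textnormal{(2)} $\Phi_v=\Psi(S_v)$, where $\Psi$ is the linear map on
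symmetric Laurent polynomials that sends $P_\mu$ to $N_\mu Q_\mu(q,t)$ if
$\mu$ is a partition, and to $0$ otherwise.
\end{lemma}
\begin{proof}
(1) Expand all fractions in powers of the ratios $z_l/z_k$ with $k<l$. In the
term indexed by $w$, the $(i,j)$ fraction has constant term $t$ if
$w(i)<w(j)$ and $1$ otherwise. Every exponent that appears is at most $v^+$
in dominance. Equality requires $w(z^v)=z^{v^+}$ and the constant term of
every fraction. Summing over these $w$ gives $\tau_v(t)$. At $t=1$ all the
fractions equal $1$.

(2) By (\ref{E:Phi}) and Lemma \ref{L:Mac}(2), the coefficient of $Q_\mu$ in
$\Phi_v$ is $\CT z^{-v}P_\mu F_{\bb}$ for a partition $\mu\in\Pn$, and is $0$
for longer partitions. Now
\[
F_{\bb}=W\prod_{i<j}\frac{z_i-tz_j}{z_i-z_j},
\]
and $P_\mu W$ is symmetric. Averaging over $\mathfrak S_n$ turns the constant
term into $\langle P_\mu,S_v\rangle'$. By Lemma \ref{L:Mac}(3), this is
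$N_\mu$ times the coefficient of $P_\mu$ in $S_v$.
\end{proof}

By Lemmas \ref{L:Mac}(1) and \ref{L:S}(1), the families $P_\mu$ and $S_\mu$
$(\mu\in\Pn)$ are both triangular with respect to the $m_\mu$. Hence we may
define $A_{v\mu},B_{\la\mu}\in\Q(q)$ by
\begin{equation}\label{E:AB}
S_v=\sum_{\mu\le v^+}A_{v\mu}P_\mu,\qquad
P_\la=\sum_{\mu\le\la}B_{\la\mu}S_\mu\qquad(\mu\in\Pn).
\end{equation}
Recall from Lemma \ref{L:X} that $\Phi_v$ is the product
$X_{-v_n}\dotsm X_{-v_1}.1$ up to a fixed nonzero scalar.

\begin{theorem}\label{T:main}
In the sums below, $\mu$ runs over partitions with at most $n$ parts.

\textnormal{(1)} For $v\in\Z^n$,
\[
\Phi_v=\sum_{\mu\le v^+}A_{v\mu}N_\mu\,Q_\mu(q,q^\beta).
\]
For all but finitely many $\beta$, every coefficient in this sum is nonzero.

\textnormal{(2)} For a partition $\la$ with at most $n$ parts,
\[
N_\la\,Q_\la(q,q^\beta)=\sum_{\mu\le\la}B_{\la\mu}\,\Phi_\mu .
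\]
This is the only way to express the left side in terms of the $\Phi_\mu$. For
every $\beta$, every coefficient in this sum is nonzero.

\textnormal{(3)} Let $v\in\Z_{\ge0}^n$, and let $\beta$ be any positive
integer. Then $\Phi_v$ is a scalar multiple of a Macdonald function
$Q_\mu(q,q^\beta)$ if and only if $\max v-\min v\le1$. In this case
\[
\Phi_v=\tau_v(q^\beta)\,N_{v^+}\,Q_{v^+}(q,q^\beta).
\]
\end{theorem}
\begin{proof}
An element of $\Pn$ that lies below a partition in $\Pn$ is itself a
partition. So applying $\Psi$ to (\ref{E:AB}) gives the expansions in (1) and
(2). As $A_{\mu\mu}N_\mu=\tau_\mu N_\mu\ne0$, the $\Phi_\mu$ are linearly
independent, which gives the uniqueness in (2).

Fix $\beta$. The matrices expressing the $P_\mu$ and the $S_\mu$ in the
monomial basis are triangular and regular at $q=1$, and their diagonal
entries do not vanish there. Hence $A_{v\mu}$ and $B_{\la\mu}$ are regular at
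$q=1$, where (\ref{E:AB}) becomes
\begin{equation}\label{E:limit}
\tau_v(1)m_{v^+}=\sum_\mu A_{v\mu}\big|_{q=1}P_\mu^{(1/\beta)},\qquad
P_\la^{(1/\beta)}=\sum_\mu B_{\la\mu}\big|_{q=1}\tau_\mu(1)m_\mu ,
\end{equation}
with sums over $\Pn$. There are finitely many $\mu\le v^+$ in $\Pn$. By Lemma
\ref{L:Jack}(2), for all but finitely many $\beta$ all the numbers
$A_{v\mu}|_{q=1}$ are nonzero. By Lemma \ref{L:Jack}(1),
$B_{\la\mu}|_{q=1}>0$ for every $\beta$. This proves (1) and (2).

For (3), all $\mu\le v^+$ in $\Pn$ are partitions, and
$A_{vv^+}=\tau_v(q^\beta)\ne0$. So $\Phi_v$ is a multiple of one Macdonald
function if and only if $S_v=\tau_v(q^\beta)P_{v^+}$. This certainly holds if
$v^+$ is minimal in $\Pn$, and then we get the stated scalar. Conversely, if
it holds, then (\ref{E:limit}) gives $m_{v^+}=P_{v^+}^{(1/\beta)}$, and $v^+$
is minimal by Lemma \ref{L:Jack}(1). Now use (\ref{E:minimal}).
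\end{proof}

Cai's realization \cite[Theorem 5.2]{C} is the case of (2) in which the sum
has one term. In the first case beyond it, $n=2$ and $\la=(k+2,k)$, we have
$S_{(2,0)}=tm_{(2,0)}+(t-1)m_{(1,1)}$, $S_{(1,1)}=(1+t)m_{(1,1)}$ and
$P_{(2,0)}=m_{(2,0)}+\frac{(1+q)(1-t)}{1-qt}m_{(1,1)}$. Thus
\[
t\,N_{(k+2,k)}\,Q_{(k+2,k)}(q,t)
=\Phi_{(k+2,k)}+\frac{1-t}{1-qt}\,\Phi_{(k+1,k+1)} .
\]

Allowing negative entries in $v$ gives no new shapes for large $\beta$.

\begin{corollary}
Let $v\in\Z^n$. For all but finitely many $\beta$, if $\Phi_v$ is a nonzero
multiple of $Q_\la(q,q^\beta)$, then $\la$ has at most $n$ parts and
$\la_1-\la_n\le1$.
\end{corollary}
\begin{proof}
By Theorem \ref{T:main}(1), $\la$ is the only partition in $\Pn$ that is at
most $v^+$. Hence it is minimal in $\Pn$, and (\ref{E:minimal}) applies.
\end{proof}

\begin{remark}
The finitely many exceptions in Theorem \ref{T:main}(1) cannot be avoided.
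For $v=(r,0)$ and $\mu=(r-k,k)$, the degree of $P_\mu F_{\bb}$ in $z_1$ is
$r-k+\beta$. So $Q_\mu$ is absent from $\Phi_v$ when $\beta<k$. In the
monomial basis, by contrast, Theorem \ref{T:monotone} shows that for a
partition $v$ and any $\beta$, the product $X_{-v_n}\dotsm X_{-v_1}.1$
contains every $m_\la$ with $\la\le v$.
\end{remark}

\begin{thebibliography}{BHMPS}
\bibitem[AOS]{AOS} H. Awata, S. Odake, J. Shiraishi, Integral representations
of the Macdonald symmetric polynomials, Comm. Math. Phys. 179 (1996),
647--666.

\bibitem[BHMPS]{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun,
G. H. Seelinger, A raising operator formula for Macdonald polynomials,
arXiv:2307.06517.

\bibitem[C]{C} T. W. Cai, Macdonald symmetric functions of rectangular shapes,
J. Combin. Theory Ser. A 128 (2014), 162--179. Statement numbers refer to the
preprint arXiv:1308.3821.

\bibitem[CJ1]{CJ1} W. Cai, N. Jing, On vertex operator realizations of Jack
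functions, J. Algebraic Combin. 32 (2010), 579--595.

\bibitem[CJ2]{CJ2} T. W. Cai, N. Jing, Deformation of Cayley's
hyperdeterminants, arXiv:2006.02025.

\bibitem[EZ]{EZ} S. B. Ekhad, D. Zeilberger, How to extend K\'arolyi and Nagy's
brilliant proof of the Zeilberger--Bressoud q-Dyson theorem in order to
evaluate any coefficient of the q-Dyson product, arXiv:1308.2983.

\bibitem[GX]{GX} I. M. Gessel, G. Xin, A short proof of the
Zeilberger--Bressoud q-Dyson theorem, Proc. Amer. Math. Soc. 134 (2006),
2179--2187.

\bibitem[HJZ]{HJZ} Z. Huang, W. Jiang, Y. Zhou, A generalization of Kadell's
orthogonality ex-conjecture, arXiv:2603.08041.

\bibitem[J]{J} N. Jing, Vertex operators and Hall--Littlewood symmetric
functions, Adv. Math. 87 (1991), 226--248.

\bibitem[K]{K} K. W. J. Kadell, A Dyson constant term orthogonality relation,
J. Combin. Theory Ser. A 89 (2000), 291--297.

\bibitem[KLW]{KLW} G. K\'arolyi, A. Lascoux, S. O. Warnaar, Constant term
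identities and Poincar\'e polynomials, Trans. Amer. Math. Soc. 367 (2015),
6809--6836.

\bibitem[LS]{LS} M. Lassalle, M. J. Schlosser, Inversion of the Pieri formula
for Macdonald polynomials, Adv. Math. 202 (2006), 289--325.

\bibitem[M]{M} I. G. Macdonald, Symmetric functions and Hall polynomials,
2nd ed., Oxford Univ. Press, New York, 1995.

\bibitem[S]{S} R. P. Stanley, Some combinatorial properties of Jack symmetric
functions, Adv. Math. 77 (1989), 76--115.

\bibitem[Z1]{Z1} Y. Zhou, On the q-Dyson orthogonality problem, Adv. in Appl.
Math. 130 (2021), 102224; arXiv:1911.12479.

\bibitem[Z2]{Z2} Y. Zhou, A recursion for a symmetric function generalization
of the q-Dyson constant term identity, J. Combin. Theory Ser. A 182 (2021),
105475; arXiv:2002.11229.
\end{thebibliography}

\end{document}
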